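\documentclass[sigconf,nonacm]{acmart}
\usepackage{amsmath,amsthm}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Min-Max Submodular Partitioning: Optimal Approximation and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study min-max $k$-partitioning of symmetric submodular functions, with $k$ part of the input. Given such a function $f$ on $n$ elements, the task is to divide the elements into exactly $k$ non-empty parts so that the largest value of $f$ on a part is minimized. The main special case is the min-max hypergraph partitioning problem raised by Lawler in 1973. The problem is polynomially solvable for fixed $k$, but to our knowledge no approximation ratio sublinear in $n$ was known for general $k$, even for hypergraphs.

We determine the optimal ratio in the value oracle model up to a constant factor. We give a deterministic polynomial-time $O(\sqrt{n/\log n})$-approximation for every $k$, and we show that every randomized algorithm with polynomially many queries has ratio $\Omega(\sqrt{n/\log n})$. We also show that when $f$ is given explicitly by a circuit, approximation within $n^{1/4-\epsilon}$ is NP-hard.
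\end{abstract}

\maketitle

\section{Introduction}

Dividing a system into $k$ loosely connected parts is a basic task in combinatorial optimization. The classical formulations minimize the total boundary of the parts. In many applications, however, the relevant quantity is the boundary of the \emph{worst} part.

Consider, for example, a hypergraph whose nodes are the components of a circuit and whose hyperedges are its nets. If the circuit is spread over $k$ chips, each chip needs a pin for every net that leaves it, so the pin requirement is set by the part with the largest cut. Similarly, a communication phase of a parallel program only ends when its busiest processor is done. This leads to \emph{min-max hypergraph $k$-partitioning}, whose complexity was raised by Lawler \cite{Law73}. Hypergraph cut functions are symmetric and submodular, and the problem is naturally posed for all functions with these two properties. This class also includes matroid connectivity, cut-rank and mutual information.

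Chandrasekaran and Chekuri \cite{CC21} solved the general problem in polynomial time for every fixed $k$. Much less is known when $k$ is part of the input. A $2$-approximation for the sum objective \cite{ZNI05} is a $2k$-approximation for the maximum, and we are not aware of an asymptotically better guarantee for hypergraphs or for symmetric submodular functions. In terms of the number $n$ of elements, this ratio is linear.

The difficulty is that the number of parts is constrained from both sides. Merging cheap parts can create an expensive part, so we must not produce too many. Splitting cheap parts off a set can make the remainder expensive, so it is also hard to produce enough. In this paper we handle both constraints and settle the approximability of the general problem.

Our main contributions are as follows:
\begin{itemize}
\item As our main result, we give a deterministic polynomial-time $O(\sqrt{n/\log n})$-approximation for every symmetric submodular function and every $k$. In particular, this ratio holds for weighted hypergraphs of arbitrary rank.
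\item We show that this ratio is optimal up to a constant factor among all algorithms that evaluate the function polynomially many times. For $k\le n^{1/2-\delta}$, the same holds for the known ratio $O(k)$.
\item We show that polynomial hardness persists without an oracle: for functions given by circuits, there is no polynomial-time $n^{1/4-\epsilon}$-approximation unless P${}={}$NP.
\end{itemize}

\section{Related work}

For the sum objective, symmetric submodular $k$-partitioning has a $(2-2/k)$-approximation \cite{ZNI05}, and Santiago \cite{San20} showed that the factor $2$ cannot be improved with polynomially many queries. Chekuri and Ene \cite{CE11} studied the version with terminals through convex programs based on the Lov\'asz extension. The first phase of our algorithm also uses a program of this type.

For the min-max objective, the exact algorithm of \cite{CC21} takes $n^{O(k^2)}$ time and queries. Chandrasekaran and Wang \cite{CW20} proved NP-hardness and W[1]-hardness already for graphs, and gave a parameterized approximation scheme for that case. They also recorded the ratio $2k$ and asked whether it can be improved. Polylogarithmic guarantees are known for min-max graph partitioning with terminals or size constraints \cite{ST04,BFK14}. These rely on graph-specific subroutines, and we claim no improvement for graphs. We do use the uncrossing technique of Svitkina and Tardos \cite{ST04}. For hypergraphs, it is observed in \cite{CC21} that a reduction of Chekuri and Li \cite{CL20}, together with \cite{Man17}, gives almost-polynomial hardness under the Exponential Time Hypothesis.

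The closest results to our main theorem are those of Svitkina and Fleischer \cite{SF11}. They obtained the threshold $\sqrt{n/\log n}$ for several submodular problems, including sparsest cut and load balancing. Load balancing is the min-max problem for \emph{monotone} functions. There, splitting a part never increases the cost, so only the upper bound on the number of parts matters. This fails for symmetric functions. We use their idea of applying submodular minimization to a sample that overlaps an unknown good set unusually well, and our oracle lower bound uses their hard functions.

Finally, Dobzinski and Vondr\'ak \cite{DV12} used list decoding to turn constant-factor oracle bounds for submodular maximization into hardness under NP${}\neq{}$RP. Our NP-hardness proof combines their idea with a matroid construction of the kind introduced by Balcan and Harvey \cite{BH18}.

\section{Preliminaries}

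Let $V$ be a set of $n$ elements. A function $f:2^V\to\mathbb{Z}_{\ge0}$ is \emph{submodular} if $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B$, and \emph{symmetric} if $f(A)=f(V\setminus A)$ for all $A$. We call $f(A)$ the \emph{value} of $A$. The \emph{cost} of a partition is the largest value of a part. Parts are always non-empty, and logarithms are in base $2$.

\begin{definition}
In the \emph{min-max partitioning problem}, we are given a symmetric submodular function $f$ and an integer $2\le k\le n$. The goal is to find a partition of $V$ into exactly $k$ parts of minimum cost. We denote this minimum by $\OPT$.
\end{definition}

Unless stated otherwise, $f$ is accessed through an oracle that returns $f(A)$ for a query $A$. Polynomial time means polynomial in $n$ and in the bit length of the values. For a hypergraph, $f(A)$ is the total weight of the hyperedges meeting both $A$ and $V\setminus A$.

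The minimum of a symmetric submodular function is attained at $\emptyset$, and subtracting it only makes approximation harder. We therefore assume $f(\emptyset)=0$. Symmetry and submodularity then give
\begin{gather}
f(A\cup B),\ f(A\cap B),\ f(A\setminus B)\ \le\ f(A)+f(B), \label{eq:sub}\\
f(A\setminus B)+f(B\setminus A)\ \le\ f(A)+f(B). \label{eq:posi}
\end{gather}

We use three standard facts.
\begin{itemize}
\item A submodular function can be minimized in polynomial time, also over the sets that contain or avoid prescribed elements \cite{GLS88}.
\item The \emph{Lov\'asz extension}
\[ \hat f(x)=\int_0^1 f(\{v: x(v)\ge\theta\})\,d\theta \]
is a polyhedral convex function on $[0,1]^V$. Linear programs with additional constraints $\hat f(x)\le 1$ can be solved exactly in polynomial time \cite{GLS88}.
\item A symmetric submodular function has a \emph{Gomory--Hu tree} \cite{GR95}. This is a tree on $V$ such that, for every edge $uv$, each component left by deleting $uv$ has minimum value among the sets separating $u$ from $v$.
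\end{itemize}

\section{Approximation result}

We begin with our main theorem. We outline the algorithm here and give the complete proof in Appendices \ref{app:tools} and \ref{app:main}.

\begin{theorem}\label{th:main}
The min-max partitioning problem has a deterministic polynomial-time $O(\sqrt{n/\log n})$-approximation algorithm.
\end{theorem}

\begin{proof}[Proof (sketch)]
Scale $f$ so that $\OPT\le1$, and call the parts of an optimal solution \emph{clusters}. Let $L\approx\log n$ and $\alpha\approx\sqrt{n/L}$. We aim for cost $O(\alpha)$.

We first identify all elements that no set of value at most $1$ separates. Afterwards, any part with at least two elements can be split at an extra cost of $1$, and the singletons have total value at most $2n$. Hence few singletons have value above $\alpha$. A convex program finds a cheap set around each of these while leaving many other elements uncovered. For $k\ge\alpha L$, this either solves the problem or gives a partition that is short of only $O(\alpha L)$ parts. For smaller $k$, the one-part partition already has this property.

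Creating the missing parts one at a time would cost $O(\alpha L)$, so we need to save a factor $L$. We can afford to split \emph{every} part into $\alpha$ pieces at the end, and we measure progress by the number of pieces that such a final step can produce.

Suppose that a cluster divides a current part $P$ into two substantial sides. Then we find a split of $P$ that makes $\Omega(L)$ progress per unit of cost. When no such split is left, there are two cases.
\begin{itemize}
\item One cluster contains all but a few elements of $P$. We gradually collect a cheap subset of $P$ of moderate size and break it into small parts.
\item Every cluster contains only a few elements of $P$. We cover all of $P$ by cheap sets, each too small to contain much of $P$.
\end{itemize}
In each of these steps, the required set is found by submodular minimization. The objective rewards the elements of a small test set and penalizes size. The penalty ensures that we obtain enough parts, but never more than $O(k)$. A final round of splitting or merging then gives exactly $k$ parts.
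\end{proof}

We have not optimized the constant in the ratio or the exponent of the running time.

\section{Inapproximability results}

Our lower bounds place a root on one side of every cut, so that the cut measures the union of what lies on the other side. This device is used for hypergraph $k$-cut in \cite{CL20} and for balanced hypergraph partitioning in \cite{PAY23}. We need it for arbitrary monotone functions.

\begin{lemma}\label{lem:root}
Let $\rho:2^E\to\mathbb{Z}_{\ge0}$ be monotone and submodular with $\rho(\emptyset)=0$, and let $V=E\cup\{o\}$ for a new element $o$. Define $f(A)=\rho(A)$ if $o\notin A$, and $f(A)=\rho(V\setminus A)$ otherwise. Then $f$ is symmetric and submodular. The cost of a partition is $\rho(A)$, where $A$ is the union of the parts avoiding $o$. In particular, for $k=p+1$,
\[ \OPT=\min\{\rho(A): A\subseteq E,\ |A|=p\}. \]
\end{lemma}

\begin{proof}
Symmetry is immediate. If both or neither of two sets contain $o$, the submodular inequality follows from that of $\rho$. If $o\notin A$ and $o\in B$, let $B'=V\setminus B$. The inequality then reads $\rho(A)+\rho(B')\ge\rho(B'\setminus A)+\rho(A\setminus B')$, which holds by monotonicity.

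By monotonicity, the part containing $o$ has the largest value in any partition. With $p+1$ parts, its complement has at least $p$ elements. Conversely, any $p$ elements of $E$ can be made singleton parts.
\end{proof}

\subsection{Value oracles}

The ratio in Theorem \ref{th:main} cannot be improved by more than a constant factor.

\begin{theorem}\label{th:oracle}
For every constant $a\ge1$ there is a $\gamma>0$ such that the following holds for all large $n$. For every randomized algorithm making at most $n^a$ queries, there is an instance with $\OPT>0$ on which, with probability at least $1-1/n$, the returned partition has cost at least $\gamma\sqrt{n/\log n}\cdot\OPT$.

For fixed $\delta>0$ and any prescribed $k\le n^{1/2-\delta}$, the same holds with the factor $\gamma k$, where $\gamma$ depends on $a$ and $\delta$.
\end{theorem}

\begin{proof}
Let $|E|=N=n-1$ and $p=k-1$, and let $X$ be a uniformly random $p$-subset of $E$. As in \cite{SF11}, for an integer $\beta\ge1$ consider the matroid rank functions
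\[ \rho_0(A)=\min\{|A|,p\},\qquad \rho_X(A)=\min\{|A|,\,p,\,\beta+|A\setminus X|\}. \]
Apply Lemma \ref{lem:root} to both. For $\rho_0$ every solution has cost $p$, whereas for $\rho_X$ we have $1\le\OPT\le\beta$.

Fix a set $A$ and a subset $A'\subseteq A$ of size $\min\{|A|,p\}$. If $\rho_X(A)\ne\rho_0(A)$, then $|A'\setminus X|<|A'|-\beta$, so $|A'\cap X|>\beta$. This has probability at most
\[ \binom{p}{\beta}\Big(\frac pN\Big)^{\beta}\le\Big(\frac{ep^2}{\beta N}\Big)^{\beta}=:\eta . \]
Fix the random bits of the algorithm and run it on $\rho_0$. Count the set that determines the cost of its output as one more query. Except with probability $(n^a+1)\eta$ over $X$, all these queries have the same answer for $\rho_X$. In that case the algorithm also returns a partition of cost $p$ for $\rho_X$. By averaging, the same bound holds over the random bits for some fixed $X$, and the ratio is at least $p/\beta$.

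For the first claim, take $p=\lfloor\sqrt{N\log N}\rfloor$ and $\beta=\lceil(a+6)\log N\rceil$, so that $\eta\le2^{-\beta}\le N^{-a-6}$. For the second, take $\beta=\lceil(a+3)/\delta\rceil$, so that $\eta\le n^{-a-3}$ for large $n$. In both cases $(n^a+1)\eta\le1/n$.
\end{proof}

\subsection{Explicit functions}

Theorem \ref{th:oracle} does not apply to algorithms that can inspect a description of $f$. The problem remains polynomially hard in that setting.

\begin{theorem}\label{th:np}
For every $\epsilon>0$, it is NP-hard to approximate the min-max partitioning problem within $n^{1/4-\epsilon}$ when $f$ is given by a Boolean circuit of size polynomial in $n$.
\end{theorem}

The proof is in Appendix \ref{app:np}. It replaces the hidden set $X$ by the Reed--Solomon encodings of all satisfying assignments of a formula. The resulting function is a matroid rank function for any number of satisfying assignments, so the reduction is deterministic.

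For hypergraphs, we can apply Lemma \ref{lem:root} to a coverage function, where $E$ is a family of sets and $\rho(A)$ is the size of the union of the sets in $A$. Then $f$ is a hypergraph cut function: each point gives a hyperedge consisting of $o$ and the sets containing that point. The optimum is that of the Minimum $p$-Union problem, which has no $n^{1/4-\epsilon}$-approximation under the Hypergraph Dense versus Random Conjecture \cite{CDM17}. Thus our bounds match in the oracle model, while for circuits and for hypergraphs a gap remains between the exponents $1/4$ and $1/2$.

\appendix

\section{Basic tools for the partitioning problem}\label{app:tools}

\paragraph{Scaling.}
Suppose that $\OPT=0$. In any partition with fewer than $k$ parts, some part is divided by a set of value $0$, which we can find by submodular minimization. By \eqref{eq:sub}, $k-1$ such splits give an optimal solution.

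Otherwise $1\le\OPT\le\sum_v f(\{v\})$, and we try every power of two $\lambda$ up to twice this sum. We abandon a run if one of its steps fails, and return the best feasible partition found. One of the values satisfies $\OPT\le\lambda<2\,\OPT$. We analyze this run and divide $f$ by $\lambda$. From now on, $V$ has a partition into \emph{clusters} $C_1,\dots,C_k$, unknown to the algorithm, with $f(C_i)\le1$.

\paragraph{Contraction.}
Call two elements equivalent if no set of value at most $1$ contains exactly one of them. This is an equivalence relation, and it can be computed by submodular minimization. Every set of value at most $1$, including every cluster, is a union of classes.

We replace each class by a single element. The function remains symmetric and submodular, and now \emph{any two elements are separated by a set of value at most $1$}. We keep the names $V$ and $f$. We also keep $n$ for the original number of elements, so $k\le|V|\le n$.

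\begin{lemma}\label{lem:singletons}
We have $\sum_{v\in V}f(\{v\})\le2n$.
\end{lemma}

\begin{proof}
Take a Gomory--Hu tree. Deleting $v$ leaves $\deg(v)$ components, each of value at most $1$, whose union is $V\setminus\{v\}$. Hence $f(\{v\})\le\deg(v)$ by symmetry and \eqref{eq:sub}. The degrees sum to less than $2n$.
\end{proof}

\paragraph{Splitting, merging and uncrossing.}
The following operations take polynomial time.

\begin{lemma}\label{lem:ops}
\leavevmode
\begin{enumerate}
\item[(i)] For $1\le j\le|P|$, a set $P$ can be split into $j$ parts of value at most $f(P)+j-1$ each.
\item[(ii)] A partition with at least $k$ parts, cost at most $a$ and total value at most $s$ can be merged into $k$ parts of value at most $a+s/k$ each.
\item[(iii)] Sets $A_1,\dots,A_j$ can be replaced by pairwise disjoint, possibly empty sets $A_i'\subseteq A_i$ with the same union and with $f(A_i')\le f(A_i)$.
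\end{enumerate}
\end{lemma}

\begin{proof}
For (i), repeat the following $j-1$ times: choose two elements in a common piece, and split that piece along a set of value at most $1$ separating them. By \eqref{eq:sub}, each split increases the largest value by at most $1$.

For (ii), start $k$ groups with one part each. Add every further part to a group whose sum of values is currently smallest, and hence at most $s/k$. Then take the union of each group and apply \eqref{eq:sub}.

For (iii), suppose that two of the sets, $A$ and $B$, intersect. By \eqref{eq:posi}, $f(A\setminus B)\le f(A)$ or $f(B\setminus A)\le f(B)$. Make the corresponding replacement. This preserves the union and decreases the sum of the sizes.
\end{proof}

\paragraph{Parameters.}
We set
\[ L=\lceil\log n\rceil,\qquad \alpha=\big\lceil\sqrt{n/L}\,\big\rceil,\qquad K=\min\{k,3\alpha L\}. \]
Thus $n\le\alpha^2L$. Instances of bounded size can be solved by enumeration, so we assume that $n$ is large enough for $\alpha\ge12L^2$ and $3\alpha L\le n$. If $k\le\alpha$, Lemma \ref{lem:ops}(i) applied to $V$ gives cost at most $\alpha$. We therefore assume $k>\alpha$, and hence $K>\alpha$.

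\paragraph{Test sets.}
The next lemma is a deterministic substitute for the random sampling of \cite{SF11}.

\begin{lemma}\label{lem:list}
Let $W\subseteq V$ and $1\le x\le n$, and let $b,c,q$ be positive integers with
\[ b\le q\le|W|\le24xqc,\qquad b\le1+2L/\sqrt{x}. \]
In polynomial time we can list subsets $B\subseteq W$ of size at most $bc$ such that every $q$-element subset of $W$ shares at least $b$ elements with some listed set.
\end{lemma}

\begin{proof}
Divide $W$ as evenly as possible into $\ell=\lfloor q/b\rfloor\ge q/(2b)$ groups. Each has size at most $2|W|/\ell\le96xbc$. Divide each group into $M\le96xb+1$ blocks of size at most $c$. List all unions of at most $b$ blocks from a common group.

A set of $q$ elements has at least $b$ elements in some group, and any $b$ of these lie in at most $b$ blocks. This proves the covering property. The number of listed sets per group is at most
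\[ \binom{M+b}{b}\le\Big(\frac{e(M+b)}{b}\Big)^{b}\le(270x)^b . \]
Since $x\le n$ and $\log(270x)/\sqrt x$ is bounded for $x\ge1$, we have $b\log(270x)=O(\log n)$.
\end{proof}

\section{Proof of the main theorem}\label{app:main}

We construct a partition into $k$ parts of cost $O(\alpha)$ in three phases.

\subsection{Obtaining almost enough parts}

\begin{lemma}\label{lem:phase1}
In polynomial time we can find either a partition into $k$ parts of cost at most $5\alpha$, or a partition of cost at most $\alpha$ with at least $k-K$ and fewer than $k$ parts.
\end{lemma}

\begin{proof}
If $k<\alpha L$, then $K=k$ and we return $\{V\}$. Assume $k\ge\alpha L$, and let $H=\{v:f(\{v\})>\alpha\}$. By Lemma \ref{lem:singletons}, $|H|\le2n/\alpha$. Consider the following program in the variables $z\in[0,1]^V$ and $x_h\in[0,1]^V$ for $h\in H$:
\begin{align*}
\text{maximize}\quad &\textstyle\sum_{v}z(v)\\
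\text{subject to}\quad &x_h(h)=1,\quad \hat f(x_h)\le1 &&(h\in H),\\
&x_h(v)+z(v)\le1 &&(h\in H,\ v\in V).
\end{align*}
We obtain a feasible solution by letting $x_h$ indicate the cluster containing $h$, and letting $z$ indicate the union of the clusters disjoint from $H$. Hence the optimum is at least $k-|H|$.

Take an optimal solution and let $F=\{v:z(v)\ge1/\alpha\}$. Since $\sum_vz(v)\le|F|+n/\alpha$, we have
\[ |F|\ge k-3n/\alpha\ge k-3\alpha L. \]
For $\theta\in(1-1/\alpha,1]$, the level set $\{v:x_h(v)\ge\theta\}$ contains $h$ and avoids $F$. As $f\ge0$ and $\hat f(x_h)\le1$, one of these level sets has value at most $\alpha$. Call it $A_h$.

Uncross the sets $A_h$ by Lemma \ref{lem:ops}(iii), discard the empty ones, and make every uncovered element a singleton part. No uncovered element lies in $H$, so the cost is at most $\alpha$. All of $F$ is uncovered, so there are at least $k-K$ parts.

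If there are fewer than $k$ parts, we are done. Otherwise, note that their total value is at most $|H|\alpha+2n\le4n$. Lemma \ref{lem:ops}(ii) then gives $k$ parts of value at most $\alpha+4n/k\le5\alpha$.
\end{proof}

We continue with the second outcome of the lemma. Call a part $P$ \emph{small} if $|P|\le4\alpha$, and \emph{large} otherwise. Define its \emph{capacity} as
\[ w(P)=\begin{cases}|P|&\text{if $P$ is small},\\ \alpha&\text{if $P$ is large}.\end{cases} \]
The capacity of a partition is the sum over its parts. It is at least the number of parts, so it is initially at least $k-K$. Refining a large part never decreases the capacity, since either one of the pieces is large or all elements lie in small pieces. Our aim is to reach capacity $k$.

\subsection{Cheap splits}

Let $P$ be a large part. For $Z\subseteq V$, put
\[ g(Z)=\min\{|P\cap Z|,\ |P\setminus Z|,\ \alpha\}. \]
We call $Z$ a \emph{cheap split} of $P$ if $g(Z)>0$ and $f(Z)\le4g(Z)/L$.

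Replacing $P$ by $P\cap Z$ and $P\setminus Z$ increases the capacity by at least $g(Z)$. Indeed, the increase is $\alpha$ if both pieces are large, the size of the small piece if exactly one is large, and $|P|-\alpha>\alpha$ if both are small.

We call $v\in P$ an \emph{anchor} of $P$ if every set $A\ni v$ satisfies
\[ f(A)+|A\cap P|/\alpha>2 . \]
This can be tested by submodular minimization.

\begin{lemma}\label{lem:split}
Given a large part $P$, in polynomial time we can either find a cheap split of $P$ or conclude that
\begin{enumerate}
\item[(a)] $P$ has at most one anchor, and
\item[(b)] every cluster $C$ has $|P\cap C|<\alpha L^2$ or $|P\setminus C|<\alpha L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ has two anchors, separate them by a set $Z$ of value at most $1$. By the definition of an anchor, both $P\cap Z$ and $P\setminus Z$ have more than $\alpha$ elements. Thus $g(Z)=\alpha$, and $Z$ is a cheap split.

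Now suppose that (b) fails, and let $m=|P|$. Then there is a set $U$, either a cluster or its complement, with $f(U)\le1$ and
\[ \alpha L^2\le q:=|U\cap P|\le m/2 . \]
We try all values of $q$ in this range. Apply Lemma \ref{lem:list} with $W=P$, $x=1$, $b=L$ and $c=\lfloor m/(2q)\rfloor\ge m/(4q)$. Every listed set satisfies $|B|\le Lm/(2q)\le\alpha$. For each of them, minimize the submodular function
\[ \Phi(Z)=f(Z)-\frac4L\Big(|Z\cap B|-\frac{|B|}{m}\,|Z\cap P|\Big). \]
For a set $B$ with $|B\cap U|\ge L$, we have $\Phi(U)\le1-\frac4L(L-\frac L2)<0$. So we find some $B$ and $Z$ with $\Phi(Z)<0$.

The expression in parentheses is at most $|Z\cap P|$. It is also at most $|B|\,|P\setminus Z|/m$, and hence at most both $|P\setminus Z|$ and $\alpha$. Therefore $0\le f(Z)<4g(Z)/L$, and $Z$ is a cheap split.
\end{proof}

In the second phase we apply cheap splits for as long as the capacity is below $k$ and Lemma \ref{lem:split} finds one. The numbers $g(Z)$ of all splits before the last sum to less than $K$. Their total is thus at most $K+\alpha\le4\alpha L$. By \eqref{eq:sub}, the cost grows by at most $16\alpha$.

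After this phase, we have at most $k$ parts and cost at most $17\alpha$. Moreover, either the capacity is at least $k$, or every large part satisfies (a) and (b).

\subsection{Refining the remaining large parts}

For a part $P$, let $r(P)$ be the number of clusters that meet $P$. We distinguish whether or not one cluster contains all but $K\alpha$ elements of $P$.

\begin{lemma}\label{lem:carve}
Let $P$ be a large part satisfying (a), and suppose that $|P\setminus C|\le K\alpha$ for some cluster $C$. In polynomial time we can partition $P$ into at most $8k$ parts, each of value at most $f(P)+22\alpha$, with total capacity at least $\min\{r(P),K+\alpha\}$.
\end{lemma}

\begin{proof}
Let $h$ be the anchor of $P$, or an arbitrary element of $P$ if there is none. Let $C'$ be the cluster containing $h$, and put $U=V\setminus(C\cup C')$. Then
\[ h\notin U,\qquad f(U)\le2,\qquad r(P)-2\le|U\cap P|\le K\alpha . \]
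Let $\tau=\min\{|U\cap P|,K\}$. The algorithm tries all $\tau\in\{0,\dots,K\}$ and keeps the successful outcome of largest capacity.

\emph{Collecting a cheap set.} We build a set $Y\not\ni h$ with $|Y\cap P|\ge\tau$, starting from $Y=\emptyset$. While $d=\tau-|Y\cap P|$ is positive, let $W=P\setminus Y$ and $b=\lceil\sqrt{dL/\alpha}\,\rceil$. We add to $Y$ a set $Z\not\ni h$ with
\begin{equation}\label{eq:carve}
0<|Z\cap W|\le4K\alpha,\qquad f(Z)\le\min\Big\{4\alpha,\ \frac4b\,|Z\cap W|\Big\}.
\end{equation}

To find $Z$, let $q=|U\cap W|$, so that $b\le d\le q\le K\alpha$. Put $c=\min\{\alpha,\lfloor K\alpha/q\rfloor\}$ and $x=3\alpha L/d$. Since $1\le d\le K$, we have $1\le x\le n$ and
\[ qc\ge\min\{q\alpha,\ K\alpha/2\}\ge d\alpha/2 . \]
Hence $|W|\le\alpha^2L\le xqc$. Also $b\le1+L\sqrt{3/x}$, so Lemma \ref{lem:list} applies. For each listed set $B$, minimize
\[ f(Z)+\frac{|Z\cap W|}{q}-\frac4b\,|Z\cap B| \]
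over the sets $Z\not\ni h$. If $|B\cap U|\ge b$, the value at $U$ is at most $2+1-4<0$. A set with negative value satisfies
\[ f(Z)+\frac{|Z\cap W|}{q}<\frac4b\,|Z\cap B|\le4c, \]
which implies \eqref{eq:carve}. Condition \eqref{eq:carve} does not involve the unknown number $q$. In each iteration we can therefore try all $q$ with $d\le q\le\min\{K\alpha,|W|\}$, and accept any set that satisfies it.

An iteration other than the last lowers $d$ to some $d'\ge1$, and its set has value at most
\[ \frac{4(d-d')}{b}\le\sum_{j=d'+1}^{d}4\sqrt{\frac{\alpha}{jL}} . \]
Together these iterations contribute at most $8\sqrt{\alpha K/L}\le14\alpha$. The last contributes at most $4\alpha$. At the end we thus have
\[ f(Y)\le18\alpha,\qquad \tau\le|Y\cap P|\le5K\alpha . \]

\emph{Breaking it into small parts.} No element $v\in Y\cap P$ is an anchor, so we can find $A_v\ni v$ with $f(A_v)\le2$ and $|A_v\cap P|\le2\alpha$. Uncross these sets and discard those that miss $Y\cap P$. Collect the rest into groups, closing a group as soon as it covers at least $2\alpha$ elements of $Y\cap P$.

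Each group has at most $2\alpha$ sets and covers at most $4\alpha$ elements of $Y\cap P$. Its union, intersected with $Y\cap P$, is therefore a small part of value at most $f(P)+18\alpha+4\alpha$. Together with $P\setminus Y$, if it is non-empty, we obtain at most $5K/2+2\le8k$ parts.

If $P\setminus Y$ is large, the total capacity is at least $\tau+\alpha\ge\min\{r(P),K+\alpha\}$. Otherwise it equals $|P|\ge r(P)$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $P$ be a large part satisfying (b), and suppose that $|P\setminus C|>K\alpha$ for every cluster $C$. In polynomial time we can partition $P$ into at most $8k$ parts, each of value at most $f(P)+2\alpha$, with total capacity at least $k$.
\end{lemma}

\begin{proof}
Let $m=|P|$. From $K\alpha<m\le\alpha^2L$ we get $K<\alpha L$, so $K=k$. Since $K\alpha\ge\alpha L^2$, property (b) gives $|P\cap C|<\alpha L^2$ for every cluster. Put $y=m\alpha/k$, and note that $y>\alpha^2$.

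\emph{Covering $P$.} Let $W\ne\emptyset$ be the set of elements of $P$ not yet covered. Set $b=\lceil\alpha L/k\rceil$ if $|W|>k\alpha$, and $b=1$ otherwise. We add to the cover a set $Z$ that meets $W$ and satisfies
\begin{equation}\label{eq:cover}
|Z\cap P|\le y/2,\qquad f(Z)\le\min\Big\{\alpha,\ \frac3b\,|Z\cap W|\Big\}.
\end{equation}

To find $Z$, give each cluster $C$ the weight $u=|P\cap C|+m/k$. These weights sum to $2m$, so some cluster $C$ satisfies
\[ q:=|W\cap C|\ge\frac{|W|\,u}{2m}. \]
We have $y/\alpha\le u\le\alpha L^2+y/\alpha\le y/6$. Hence $c=\lfloor y/(6u)\rfloor$ is positive, and $y/(12u)\le c\le\alpha/6$. With $x=k/\alpha$, this gives
\[ qc\ge\frac{|W|\,y}{24m}=\frac{|W|}{24x},\qquad b\le1+\frac Lx . \]
Also $b\le q$. This is clear if $b=1$, and otherwise $q\ge|W|/(2k)>\alpha/2\ge L\ge b$. So Lemma \ref{lem:list} applies. For each listed set $B$, minimize
\[ f(Z)+\frac{|Z\cap P|}{u}-\frac3b\,|Z\cap B| . \]
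If $|B\cap C|\ge b$, the value at $C$ is at most $1+1-3<0$. A set with negative value meets $B$ and satisfies
\[ f(Z)+\frac{|Z\cap P|}{u}<\frac3b\,|Z\cap B|\le3c, \]
which implies \eqref{eq:cover}. As before, we try all values of $q$ and $|P\cap C|$ that satisfy the above bounds, and accept any set that meets $W$ and satisfies \eqref{eq:cover}.

The sets chosen while $|W|>k\alpha$ have total value at most $3mk/(\alpha L)\le3k\alpha$. The later sets also have total value at most $3k\alpha$.

\emph{Forming the parts.} Uncross the cover and collect its sets into groups. Close a group as soon as its values sum to at least $\alpha$, or it covers at least $y/2$ elements of $P$. Each group has total value at most $2\alpha$ and covers at most $y$ elements of $P$. There are at most $6k+2m/y+1\le8k$ groups.

Intersect the union of each group with $P$, and discard empty sets. Each resulting part $P'$ has value at most $f(P)+2\alpha$. Since $|P'|\le y$ and $\alpha\le y$, it also satisfies $w(P')\ge|P'|\alpha/y$. The total capacity is therefore at least $m\alpha/y=k$.
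\end{proof}

\subsection{Completing the partition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Run the first two phases. In the third phase, go through the large parts left by the second phase, and refine each of them once. Stop as soon as the capacity is at least $k$.

One of Lemmas \ref{lem:carve} and \ref{lem:cover} applies to each such part $P$. We run both procedures and keep the successful outcome of larger capacity. This capacity is at least $\min\{r(P),K+\alpha,k\}$.

We claim that the total capacity reaches $k$. It starts at $k-K$ or more and never decreases. So the claim holds if some refinement has capacity at least $K+\alpha$, a gain of $K$, or at least $k$. Otherwise, every large part $P$ is replaced by parts of total capacity at least $r(P)$. Every small part already has $w(P)=|P|\ge r(P)$. Since each cluster meets some part, $\sum_Pr(P)\ge k$, and the claim follows.

Before the last refinement the capacity was below $k$, so there were fewer than $k$ parts. We thus have at most $9k$ parts, cost at most $17\alpha+22\alpha=39\alpha$, and capacity at least $k$. These bounds also hold if the third phase was not needed.

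If there are at least $k$ parts, Lemma \ref{lem:ops}(ii) merges them into $k$ parts of value at most $390\alpha$. Otherwise, choose integers $1\le j_P\le w(P)$ with sum $k$, and split each part $P$ into $j_P$ pieces by Lemma \ref{lem:ops}(i). This gives cost at most $43\alpha$.

All steps are deterministic and take polynomial time. Undoing the scaling, the cost is at most
\[ 780\,\alpha\cdot\OPT=O\big(\sqrt{n/\log n}\big)\cdot\OPT. \qedhere \]
\end{proof}

\section{Hardness for explicit functions}\label{app:np}

We reduce from $3$-SAT. Consider a formula on $s\ge3$ variables, and let $\mathcal S\subseteq\{0,1\}^s$ be its set of satisfying assignments. For an integer $t\ge3$, put
\[ p=st^2,\qquad \beta=3st, \]
and choose a prime $q$ with $p\le q\le2p$. The ground set is $E=\mathbb F_q\times\mathbb F_q$.

For $a\in\{0,1\}^s$, let $X_a\subseteq E$ be the graph of the polynomial $\sum_{i=1}^sa_i\xi^{i-1}$. Each $X_a$ has $q$ elements, and two distinct such sets share fewer than $s$ elements. For $J\subseteq\mathcal S$, write $X(J)=\bigcup_{a\in J}X_a$. For $A\subseteq E$, define
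\begin{align*}
\varphi(A,J)&=|A\cup X(J)|-(q-\beta)|J|,\\
\rho(A)&=\min\Big\{p,\ \min_{J\subseteq\mathcal S,\ |J|\le t}\varphi(A,J)\Big\}.
\end{align*}

\begin{lemma}\label{lem:matroid}
The function $\rho$ is the rank function of a matroid.
\end{lemma}

\begin{proof}
If $|J|=j\le2t$, then $|X(J)|\ge qj-s\binom j2$, and so
\begin{equation}\label{eq:phi}
\varphi(A,J)\ge j(\beta-st)=2stj .
\end{equation}
In particular, $\rho(\emptyset)=0$. The function $\rho$ is integer-valued and monotone, and adding an element increases it by at most $1$.

It remains to prove submodularity for two sets $A,A'$. If $\rho(A)=p$, then $\rho(A)\ge\rho(A\cup A')$, and $\rho(A')\ge\rho(A\cap A')$ by monotonicity. The case $\rho(A')=p$ is symmetric. Otherwise, let $J$ and $J'$ attain the minima for $A$ and $A'$. Since
\[ (A\cap A')\cup X(J\cap J')\subseteq(A\cup X(J))\cap(A'\cup X(J')), \]
we have
\[ \rho(A)+\rho(A')\ge\varphi(A\cup A',J\cup J')+\varphi(A\cap A',J\cap J'). \]
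The second term is at least $\rho(A\cap A')$. The first is at least $\rho(A\cup A')$: this holds by definition if $|J\cup J'|\le t$, and otherwise \eqref{eq:phi} shows that the term exceeds $p$.
\end{proof}

\begin{lemma}\label{lem:eval}
Given the formula and a set $A$, the value $\rho(A)$ can be computed deterministically in time polynomial in $s$ and $t$.
\end{lemma}

\begin{proof}
The matroid has rank at most $p$. By the greedy algorithm, it therefore suffices to evaluate $\rho$ on sets with $|A|\le p$. Let
\[ \mathcal L=\{a\in\mathcal S:|X_a\cap A|>2st\}. \]
Given $N$ distinct points of $\mathbb F_q^2$, the algorithm of \cite{GS99} lists all polynomials of degree less than $s$ that pass through more than $\sqrt{sN}$ of them. It runs in deterministic time polynomial in $N$, $s$ and $q$. Here $\sqrt{s|A|}\le st$, so we obtain $\mathcal L$ by filtering its output.

We have $|\mathcal L|<t$, because $t$ members of $\mathcal L$ would cover at least $2st^2-s\binom t2>p$ points of $A$.

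Let $J$ be a minimizer of $\varphi(A,J)$ subject to $|J|\le t$, of smallest cardinality. For $a\in J$ we have $\varphi(A,J)<\varphi(A,J\setminus\{a\})$, which is equivalent to
\[ \big|X_a\cap\big(A\cup X(J\setminus\{a\})\big)\big|>\beta . \]
At most $st$ of these points lie in $X(J\setminus\{a\})$, so $a\in\mathcal L$. Hence it suffices to minimize $\varphi(A,J)$ over all $J\subseteq\mathcal L$, where the size restriction holds automatically. This function is submodular in $J$, so it can be minimized in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:np}]
Set $t=s^{\lceil1/\epsilon\rceil}$, and apply Lemma \ref{lem:root} to $\rho$ with $k=p+1$. By Lemmas \ref{lem:matroid} and \ref{lem:eval}, the resulting function is symmetric and submodular, and we can construct a circuit for it in polynomial time.

If the formula is unsatisfiable, then $\rho(A)=\min\{p,|A|\}$, so $\OPT=p$. If $a$ is a satisfying assignment, then $\rho(X_a)\le\varphi(X_a,\{a\})=\beta$. Since $|X_a|\ge p$, this gives $\OPT\le\beta$. The ratio between the two cases is at least $p/\beta=t/3$.

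Finally, $n=q^2+1$ satisfies $t^4\le n\le5s^2t^4$, so
\[ n^{1/4-\epsilon}\le2\sqrt s\;t\cdot s^{-4}<t/3 . \]
An $n^{1/4-\epsilon}$-approximation would therefore decide satisfiability.
\end{proof}

\end{document}
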